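\documentclass[11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\ct}{ct}
\numberwithin{equation}{section}

\begin{document}

\title[Shy and fixed-distance couplings]{Shy and Fixed-Distance Couplings of Brownian Motions without an Upper Curvature Bound}
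\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pascu and Popescu constructed shy, fixed-distance and exponentially contracting couplings of Brownian motions started sufficiently close to each other. They assumed a lower Ricci bound, a positive injectivity radius and an upper bound on the sectional curvature, and suggested that the last assumption is unnecessary. We remove it, and we replace ``sufficiently close'' by an explicit radius.

If the Ricci curvature is non-negative, a fixed-distance coupling exists from any two points whose distance is at most half the injectivity radius. The factor one half is optimal in every dimension. For an arbitrary lower Ricci bound, a shy coupling exists from any two distinct points. More generally, the distance can be made to follow any function whose derivative lies between two explicit bounds, and both bounds are optimal up to half the injectivity radius.

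The assumption on the injectivity radius cannot be dropped: there is a complete surface of bounded curvature with no shy co-adapted coupling.
\end{abstract}

\maketitle

\section{Introduction}

In the Brownian form of Rado's \emph{Lion and Man} game \cite{Littlewood}, studied by Pascu and Popescu in \cite{PP1}, both players run Brownian motions on a Riemannian manifold $M$ of dimension $n\ge2$. All that a player can choose is how to correlate his own noise with that of his opponent. We are concerned with two questions about this game.

\begin{problem}[Shy Coupling]\label{p:1}
The Lion $X_t$ and the Man $Y_t$ start at distinct points. Can the Man ensure that $d(X_t,Y_t)\ge\epsilon$ for all $t\ge0$, and how large can $\epsilon>0$ be?
\end{problem}

Benjamini, Burdzy and Chen \cite{BBC} call a coupling \emph{shy} if the distance stays bounded away from zero with positive probability. For reflected Brownian motion in bounded domains the main results are negative \cite{BBC,Kendall,BBK}. For manifolds with sectional curvature bounded above, Kendall \cite[Section 4]{Kendall} indicated that his \emph{perverse} coupling gives shy couplings. The shy couplings built below keep their distance with probability one.

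\begin{problem}[Prescribed Distance]\label{p:2}
For which deterministic functions $\rho$ can one arrange that $d(X_t,Y_t)=\rho(t)$? In particular, when can the distance be held constant?
\end{problem}

The second problem is tied to Ricci curvature. Von Renesse and Sturm \cite{ReSt} showed that $\Ric\ge k$ is equivalent to the existence of couplings with $d(X_t,Y_t)\le e^{-kt/2}d(X_0,Y_0)$. The main theorem of \cite{PP1} achieves equality here (for a short time if $k<0$) and produces shy couplings. It requires
\begin{enumerate}
\item[(a)] $\Ric\ge k$ and a positive injectivity radius $i(M)$;
\item[(b)] an upper bound on the sectional curvature;
\item[(c)] starting points closer than an unspecified constant, which depends on the bound in (b).
\end{enumerate}
Under the same conditions, \cite{PP1} realizes for a short time the solutions of $\rho'=f(\rho)$ when $-kr/2\le f(r)\le a/r$ with $a<n-1$. In \cite[Section 4]{PP1} the authors suggest that positivity of the injectivity radius should make (b) unnecessary, and note that this would take a different argument.

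Later work treats special geometries. Problem~\ref{p:2} is solved in \cite{PP2} for the simply connected spaces of constant curvature. Cho, Jang and Kim \cite{CJK} study it on radially isoparametric manifolds. On a general manifold, Veysseire \cite{Vey} computed the fastest infinitesimal rate of approach and built a coupling which attains it up to the cut locus; its distance is in general random. To our knowledge \cite{PP1} has remained the best result on the two problems for general manifolds.

We prove that (a) suffices, and we quantify (c). After the preliminaries of Section~\ref{s:p}, Section~\ref{s:main} contains the main results, Theorems~\ref{t:1} and~\ref{t:2}. Shy couplings exist from all pairs of distinct points. If $k\ge0$, both the fixed-distance coupling and the coupling with distance $e^{-kt/2}d(x_0,y_0)$ exist whenever
\[
d(x_0,y_0)\le \tfrac12\, i(M).
\]
If $\Ric\ge0$ and $i(M)\ge\ell$, we realize every positive function $\rho<\ell$ with
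\[
0\le\rho'\le 2(n-1)\Big(\frac1\rho-\frac1{\ell-\rho}\Big),
\]
and there is a similar statement for every $k$. In Section~\ref{s:ref} we prove that the bounds on $\rho'$ are optimal for $\rho\le\ell/2$, that our radius is optimal for every $k\le0$, and that shy couplings may fail to exist when $i(M)=0$. Section~\ref{s:app} returns to the game and to lower Ricci bounds.

The idea is as follows. In \cite{PP1} the noise transversal to the connecting geodesic is carried over by parallel transport and then rotated, and (b) guarantees that a suitable angle exists. We use instead the isometry given by the polar decomposition of the mixed Hessian of the distance, which is Veysseire's optimal correlation. We multiply it by a scalar in $[-1,1]$ and make up the missing variance with independent noise, as is done in Euclidean space in \cite{PP2}. The possible speeds of the distance then fill an interval $[m_-,m_+]$. The main point is a lower bound for $m_+$. The number $m_-$ cannot be very negative, because the geodesic still minimizes after being prolonged at both ends. The interval cannot be short, because of Bishop's volume inequality.

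Prolonging a geodesic is a classical way of bounding the Laplacian of the distance from below, see Anderson and Cheeger \cite{AC}. Finer estimates under Ricci and conjugate radius bounds are due to Brocks \cite{Brocks}, and estimates of that kind could stand in for (b) at small distances. Here both endpoints are varied together, which leads to the optimal bound.

\section{Preliminaries}\label{s:p}

Manifolds are smooth, connected, complete, without boundary and of dimension $n\ge2$. Brownian motion has generator $\frac12\Delta$. It does not explode if the Ricci curvature is bounded below. Our references are \cite{DoC,Chavel} for geometry and \cite{Hsu} for stochastic analysis.

Given $k\in\R$, put $\kappa=k/(n-1)$. Let $\sn$ be the solution of $w''+\kappa w=0$ with $w(0)=0$, $w'(0)=1$, and set
\[
\cs=\sn',\qquad \tn=\sn/\cs,\qquad \ct=\cs/\sn .
\]
Then $\cs^2+\kappa\sn^2=1$, $\sn(a+b)=\sn a\cs b+\cs a\sn b$ and $\cs(a+b)=\cs a\cs b-\kappa\sn a\sn b$. We read $\pi/\sqrt\kappa$ as $\infty$ when $\kappa\le0$.

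The index form along a unit speed geodesic $\gamma$ is
\[
\I(V,V)=\int\big(|V'|^2-\langle R(V,\gamma')\gamma',V\rangle\big)\,dt .
\]
On a minimizing segment it is non-negative on continuous piecewise smooth fields which vanish at both ends. On a segment without conjugate points, a Jacobi field minimizes it among the fields with the same end values.

The distance is smooth on
\[
\Omega=\{(x,y):0<d(x,y)<i(M)\}.
\]
For $(x,y)\in\Omega$ let $r=d(x,y)$, let $\gamma:[0,r]\to M$ be the minimizing geodesic from $x$ to $y$, and put $u=\gamma'(0)$, $v=\gamma'(r)$. For $\xi\in T_xM$ and $\eta\in T_yM$, let $J_{\xi,\eta}$ be the Jacobi field whose end values are the components of $\xi$ and $\eta$ normal to $\gamma$. The variation formulas give $\nabla d=(-u,v)$ and
\begin{equation}\label{e:hess}
\Hess d\big((\xi,\eta),(\xi,\eta)\big)=\I(J_{\xi,\eta},J_{\xi,\eta})=\langle A\xi,\xi\rangle+\langle B\eta,\eta\rangle-2\langle\Lambda\eta,\xi\rangle .
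\end{equation}
Here $A$ and $B$ are symmetric, and integration by parts shows that $\Lambda\eta=J_{0,\eta}'(0)$. Thus $\Lambda v=0$, and $\Lambda:v^\perp\to u^\perp$ is the inverse of the map $J'(0)\mapsto J(r)$ on normal Jacobi fields with $J(0)=0$. If $\Ric\ge k$, Bishop's comparison theorem \cite[Section III.4]{Chavel} bounds the determinant of the latter map by $(\sn r)^{n-1}$. In other words,
\begin{equation}\label{e:bishop}
\big|\det(\Lambda|_{v^\perp})\big|\ge(\sn r)^{-(n-1)} .
\end{equation}

Let $Q=\Lambda^*(\Lambda\Lambda^*)^{-1/2}$ on $u^\perp$ and $Qu=0$. It maps $u^\perp$ isometrically onto $v^\perp$. Define
\begin{equation}\label{e:m}
h=\tfrac12(\tr A+\tr B),\qquad \nu=\tr(\Lambda Q),\qquad m_\pm=h\pm\nu .
\end{equation}
All these objects are smooth on $\Omega$. The number $\nu>0$ is the sum of the singular values of $\Lambda$, so $|\tr(\Lambda C)|\le\nu$ for every linear contraction $C:T_xM\to T_yM$. The quantity $-m_-/r$ is the coarse Ricci curvature computed in \cite{Vey}.

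A \emph{co-adapted coupling} is a pair $(X,Y)$ of Brownian motions on $M$ with respect to one filtration. We call it \emph{Markovian} if the pair is also a time-homogeneous Markov process. By the Kunita--Watanabe inequality, the covariation of the anti-developments of $X$ and $Y$ has a density which is a contraction, see \cite[Lemma 6]{Kendall}. Read in the moving frames, it is a predictable contraction $C_t:T_{X_t}M\to T_{Y_t}M$. While the pair is in $\Omega$, It\^o's formula and \eqref{e:hess} give for $r_t=d(X_t,Y_t)$
\begin{equation}\label{e:ito}
dr_t=d\mathcal N_t+\big(h-\tr(\Lambda C_t)\big)dt,\qquad d\langle\mathcal N\rangle_t=2\big(1-\langle C_tu,v\rangle\big)dt,
\end{equation}
where $\mathcal N$ is a continuous local martingale. The drift always lies in $[m_-,m_+]$, which gives two obstructions.

\begin{lemma}\label{l:nec}
Let $(X,Y)$ be a co-adapted coupling started at $(x,y)\in\Omega$.
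\begin{enumerate}
\item If $r_t=\rho(t)$ for small $t$, with $\rho$ absolutely continuous and differentiable at $0$, then $m_-(x,y)\le\rho'(0)\le m_+(x,y)$.
\item If $m_+(x,y)<0$, then with positive probability $r_t<d(x,y)$ for some $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\mathcal N$ has finite variation and therefore vanishes. So $(\rho(t)-\rho(0))/t$ lies between the averages of $m_-(X,Y)$ and $m_+(X,Y)$ over $[0,t]$, and we let $t\to0$. In (2), let $\tau$ be the exit time from a compact neighborhood of $(x,y)$ in $\Omega$ on which $m_+<0$. Then $\E\, r_{\tau\wedge1}<d(x,y)$ by \eqref{e:ito}.
\end{proof}

\section{Shy and Fixed-Distance Couplings under Ricci and Injectivity Radius Bounds}\label{s:main}

Our hypothesis is that, for some $k\in\R$ and $0<\ell<\infty$,
\begin{equation}\label{e:H}
\Ric\ge k\qquad\text{and}\qquad i(M)\ge\ell .
\end{equation}
By Myers' theorem, $\ell\le\pi/\sqrt\kappa$. For $0<r<\ell$ define
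\begin{equation}\label{e:LU}
L(r)=-k\tn\frac r2,\qquad U(r)=(n-1)\Big(\frac2{\sn r}-\ct\frac{\ell-r}2\Big).
\end{equation}
The addition formulas give
\begin{equation}\label{e:U2}
U(r)=(n-1)\Big(\ct\frac r2-\frac{2\cs(\ell/2)}{\sn(\ell/2)+\sn(\ell/2-r)}\Big).
\end{equation}
Hence $U$ decreases strictly from $+\infty$, and $U(\ell/2)=k\tn(\ell/4)$. Put
\[
r_*=\sup\{r\in(0,\ell):U(r)\ge0\}.
\]
Then $r_*=\ell/2$ if $k=0$ and $r_*>\ell/2$ if $k>0$. If $k<0$, then $r_*$ is the root in $(0,\ell/2)$ of
\[
\sinh\big(\sqrt{|\kappa|}\,r\big)=2\tanh\big(\sqrt{|\kappa|}\,(\ell-r)/2\big).
\]

\begin{theorem}\label{t:1}
Assume \eqref{e:H}. Let $0<\epsilon\le r_*$ with $\epsilon<\ell$, and let $x_0\ne y_0$ be points of $M$. In each of the following cases there is a Markovian coupling started at $(x_0,y_0)$ which has the stated property almost surely.
\begin{enumerate}
\item For any $k$ and any $x_0,y_0$: the function $t\mapsto\min\{d(X_t,Y_t),\epsilon\}$ is non-decreasing on $[0,\infty)$. In particular the coupling is shy.
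\item For $k\ge0$, $d(x_0,y_0)\le\epsilon$ and any $c\in[0,k]$:
\[
d(X_t,Y_t)=e^{-ct/2}d(x_0,y_0)\quad\text{for all }t\ge0 .
\]
This covers all pairs with $d(x_0,y_0)\le i(M)/2$.
\item For $k<0$, $U(\epsilon)>|k|\epsilon/2$ and $d(x_0,y_0)\le\epsilon$:
\[
\min\{d(X_t,Y_t),\epsilon\}=\min\{e^{-kt/2}d(x_0,y_0),\epsilon\}\quad\text{for all }t\ge0 .
\]
\end{enumerate}
\end{theorem}

Parts (2) and (3) are instances of the next statement.

\begin{theorem}\label{t:2}
Assume \eqref{e:H}.
\begin{enumerate}
\item Let $0<T\le\infty$ and let $\rho:[0,T)\to(0,\ell)$ be locally absolutely continuous with
\begin{equation}\label{e:window}
L(\rho(t))\le\rho'(t)\le U(\rho(t))\quad\text{for almost every }t .
\end{equation}
From any two points at distance $\rho(0)$ there is a co-adapted coupling with $d(X_t,Y_t)=\rho(t)$ for all $t\in[0,T)$. It is Markovian if $\rho'=f(\rho)$ with $f$ locally Lipschitz.
\item Let $0<\epsilon<\epsilon'\le\ell$ and let $f$ be smooth on $(0,\epsilon')$ with $\max\{L,0\}\le f\le U$. From any two distinct points at distance at most $\epsilon$ there is a Markovian coupling, defined for all times, whose distance solves $\rho'=f(\rho)$ until it reaches $\epsilon$ and is at least $\epsilon$ afterwards.
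\end{enumerate}
\end{theorem}

For every $k$ we have $L(r)\le-kr/2$, and $U(r)=2(n-1)/r+O(1)$ as $r\to0$. So at small distances Theorem~\ref{t:2} covers the range $-kr/2\le f(r)\le a/r$ of \cite{PP1}, and it does so for all $a<2(n-1)$ instead of $a<n-1$. On the round sphere, with $\ell=\pi/\sqrt\kappa$, condition \eqref{e:window} is exactly the necessary and sufficient condition of \cite{PP2}.

We first compare $m_\pm$ with $L$ and $U$. We then write down one stochastic equation on $M\times M$, and obtain the couplings from two choices of its coefficients.

\subsection{The Two Extreme Drifts}

\begin{proposition}\label{p:comp}
Under \eqref{e:H}, if $0<r=d(x,y)<\ell$, then
\[
m_-(x,y)\le L(r)\qquad\text{and}\qquad m_+(x,y)\ge U(r).
\]
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $u^\perp$. By \eqref{e:hess}, for every isometry $O:u^\perp\to v^\perp$,
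\begin{equation}\label{e:O}
\sum_i\I(J_{e_i,Oe_i},J_{e_i,Oe_i})=2h-2\tr(\Lambda O)\ge2m_-,\quad\text{with equality for }O=Q .
\end{equation}
Also, if $E_1,\dots,E_{n-1}$ are parallel orthonormal normal fields along a geodesic segment $[a,b]$, and $w''+\kappa w=0$, then
\begin{equation}\label{e:w}
\sum_i\I(wE_i,wE_i)=\int_a^b\big((n-1)w'^2-\Ric(\gamma',\gamma')w^2\big)dt\le(n-1)\big[ww'\big]_a^b .
\end{equation}

The first inequality is the usual estimate for coupling by parallel transport, as in \cite{Kendall5,Cranston}. Take $O$ to be parallel transport and $w(t)=\cs(t-r/2)/\cs(r/2)$. Since Jacobi fields minimize the index form, \eqref{e:O} and \eqref{e:w} give $2m_-\le-2k\tn(r/2)$.

For the second, put $\sigma=(\ell-r)/2$ and prolong $\gamma$ to $[-\sigma,r+\sigma]$. This segment has length $\ell$, so it is minimizing. Let $E_i$ and $\widetilde E_i$ be the parallel fields with $E_i(0)=e_i$ and $\widetilde E_i(r)=Qe_i$, and define
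\[
V_i(t)=\begin{cases}
\dfrac{\sn(t+\sigma)}{\sn\sigma}\,E_i(t),&-\sigma\le t\le0,\\[2mm]
J_{e_i,Qe_i}(t),&0\le t\le r,\\[1mm]
\dfrac{\sn(r+\sigma-t)}{\sn\sigma}\,\widetilde E_i(t),&r\le t\le r+\sigma .
\end{cases}
\]
These fields are continuous and vanish at both ends. Because $Q$ is an isometry, \eqref{e:w} applies on both outer intervals. Together with \eqref{e:O} it yields
\[
0\le\sum_i\I(V_i,V_i)\le2m_-+2(n-1)\ct\sigma .
\]
Next, the arithmetic-geometric mean inequality for the singular values of $\Lambda|_{v^\perp}$ and \eqref{e:bishop} give $\nu\ge(n-1)/\sn r$. Therefore
\[
m_+=m_-+2\nu\ge-(n-1)\ct\sigma+\frac{2(n-1)}{\sn r}=U(r).\qedhere
\]
\end{proof}

\subsection{The Coupling SDE}

In this subsection and the next two we assume only that $i(M)>0$ and that Brownian motion on $M$ does not explode.

Embed $M$ isometrically in some $\R^N$ and let $P_x:\R^N\to T_xM$ be the orthogonal projection. This is a global choice of the $N$-frames of \cite{PP1}. Our equation depends on two functions.
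\begin{itemize}
\item A smooth cutoff $\chi:[0,T)\times(0,\infty)\to[0,1]$. For each $T'<T$ there must be $b<i(M)$ such that $\chi(t,r)=0$ when $t\le T'$ and $r\ge b$.
\item A function $\theta:[0,T)\times\Omega\to[-1,1]$, measurable in $t$ and smooth in $(x,y)$. Its first two derivatives in $(x,y)$ must be bounded on compact subsets of $[0,T)\times\Omega$.
\end{itemize}
Write $\chi=\chi(t,d(x,y))$. On $\Omega$ define $C:T_xM\to T_yM$ and $D:T_yM\to T_yM$ by
\[
C\xi=\chi\big(\langle\xi,u\rangle v+\theta\,Q\xi\big),\qquad
D\eta=\sqrt{1-\chi^2}\,\langle\eta,v\rangle v+\sqrt{1-\chi^2\theta^2}\,\big(\eta-\langle\eta,v\rangle v\big).
\]
For $d(x,y)\ge i(M)$ set $C=0$ and $D=\Id$. Then $CC^*+DD^*=\Id$. The square root of a non-negative $C^2$ function on an open set is locally Lipschitz, with constants controlled by local $C^2$ bounds \cite[Theorem 5.2.3]{SV}. Hence $C$ and $D$ are locally Lipschitz off the diagonal, locally uniformly in $t$.

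Let $W,\widetilde W$ be independent Brownian motions in $\R^N$ and consider
\begin{equation}\label{e:sde}
\begin{cases}
d^\nabla X_t=P_{X_t}\,dW_t,\\
d^\nabla Y_t=C\,P_{X_t}\,dW_t+D\,P_{Y_t}\,d\widetilde W_t .
\end{cases}
\end{equation}
The covariant It\^o notation $d^\nabla Z=\Sigma\,d\mathbf W$ on $M\times M$ stands for the equation
\[
dZ^a=\Sigma^a_j\,d\mathbf W^j-\tfrac12\Gamma^a_{bc}(\Sigma\Sigma^*)^{bc}\,dt,
\]
which does not depend on the chart.

From any $x_0\ne y_0$, equation \eqref{e:sde} has a unique strong solution in the complement of the diagonal, up to a lifetime $\zeta\le T$. Since $PP^*=\Id$ and $CC^*+DD^*=\Id$, It\^o's formula shows that up to $\zeta$ each of $X$ and $Y$ is a Brownian motion in the filtration of $(W,\widetilde W)$. So neither leaves all compact sets in finite time, and
\begin{equation}\label{e:life}
\liminf_{t\uparrow\zeta}r_t=0\quad\text{almost surely on }\{\zeta<T\}.
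\end{equation}
Where $\chi=1$ we have $Cu=v$ and $\tr(\Lambda C)=\theta\nu$. By \eqref{e:ito}, on any time interval on which $\chi(t,r_t)=1$ the distance is absolutely continuous and
\begin{equation}\label{e:ode}
r_t'=h(X_t,Y_t)-\theta(t,X_t,Y_t)\,\nu(X_t,Y_t).
\end{equation}

\subsection{Prescribing the Distance}

\begin{proposition}\label{p:presc}
Let $\rho:[0,T)\to(0,i(M))$ be locally absolutely continuous. Suppose that, for almost every $t$,
\begin{equation}\label{e:crit}
m_-(x,y)\le\rho'(t)\le m_+(x,y)\quad\text{whenever }d(x,y)=\rho(t).
\end{equation}
Then the conclusions of Theorem~\ref{t:2}(1) hold.
\end{proposition}

\begin{proof}
Choose $\chi$ equal to $1$ near the graph of $\rho$. For $(x,y)\in\Omega$ put $\hat y=\exp_x(\rho(t)u)$, so that $d(x,\hat y)=\rho(t)$, and define
\[
\theta(t,x,y)=\frac{h(x,\hat y)-\rho'(t)}{\nu(x,\hat y)} .
\]
On the null set of times where \eqref{e:crit} fails, set $\theta=0$. Then $|\theta|\le1$. Applying \eqref{e:crit} along one fixed geodesic shows that $\rho'$ is locally bounded outside that null set, so $\theta$ has the required regularity.

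Solve \eqref{e:sde} from a pair at distance $\rho(0)$. For almost every $t$ we have $\rho'(t)=h(X_t,\hat Y_t)-\theta(t,X_t,Y_t)\nu(X_t,\hat Y_t)$. The points $Y_t$ and $\hat Y_t$ lie on one geodesic from $X_t$, at parameters $r_t$ and $\rho(t)$. Subtracting from \eqref{e:ode} and using the smoothness of $h$ and $\nu$, we get
\[
|r_t'-\rho'(t)|\le c\,|r_t-\rho(t)|
\]
almost everywhere on each compact subinterval of $[0,\zeta)$ on which $\chi(t,r_t)=1$. The finite constant $c$ depends on the path and on the interval. If $r=\rho$ up to a time $t_0<\zeta$, then $\chi(t,r_t)=1$ for a while after $t_0$, and Gronwall's lemma extends the equality past $t_0$. By continuity $r=\rho$ on $[0,\zeta)$, and \eqref{e:life} gives $\zeta=T$.

Suppose now that $\rho'=f(\rho)$. Along the solution $\chi=1$ and $\theta=(h-f(d))/\nu$, and neither expression involves time. After a time $t_0$ the pair therefore solves the equation built from $\rho(t_0+\cdot)$, which is the solution of $\rho'=f(\rho)$ issued from $d(X_{t_0},Y_{t_0})$. By uniqueness, the conditional law of the future depends only on $(X_{t_0},Y_{t_0})$.
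\end{proof}

\subsection{Keeping the Motions Apart}

\begin{proposition}\label{p:shy}
Let $0<\epsilon<\epsilon'\le i(M)$. Let $a$ be a smooth function on $\{0<d<\epsilon'\}$ with $m_-\le a\le m_+$, and suppose that $a\ge0$ on $\{0<d\le\epsilon\}$. From any two distinct points there is a Markovian coupling, defined for all times, such that $r_t'=a(X_t,Y_t)$ whenever $r_t\le\epsilon$, and $\min\{r_t,\epsilon\}$ is non-decreasing.
\end{proposition}

\begin{proof}
Fix $\epsilon<b_1<b_2<\epsilon'$. Take $T=\infty$ and a time-independent $\chi$, equal to $1$ on $(0,b_1]$ and to $0$ on $[b_2,\infty)$. Take $\theta=(h-a)/\nu$ on $\{0<d\le b_2\}$, extended to $\Omega$ by a cutoff. By \eqref{e:ode}, $r_t'=a(X_t,Y_t)$ whenever $r_t<b_1$. The continuous function $r_t$ is thus non-decreasing on each interval on which $r_t<\epsilon$, which means that $\min\{r_t,\epsilon\}$ is non-decreasing. By \eqref{e:life}, $\zeta=\infty$. The equation is autonomous and has unique solutions, so the coupling is Markovian.
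\end{proof}

\subsection{Proofs of the Theorems}

By Proposition~\ref{p:comp}, \eqref{e:window} implies \eqref{e:crit}. So Theorem~\ref{t:2}(1) follows from Proposition~\ref{p:presc}. Likewise, Theorem~\ref{t:2}(2) follows from Proposition~\ref{p:shy} with $a(x,y)=f(d(x,y))$.

For Theorem~\ref{t:1}(1), apply Proposition~\ref{p:shy} with $\epsilon'=\ell$ and $a=m_+$. This is allowed because $m_+\ge U(\epsilon)\ge0$ on $\{0<d\le\epsilon\}$. For part (2), note that on $(0,\epsilon]$
\[
L(r)\le-kr/2\le-cr/2\le0\le U(r),
\]
and apply Theorem~\ref{t:2}(1). For part (3), the function $f(r)=|k|r/2$ satisfies $\max\{L,0\}\le f\le U$ on $(0,\epsilon')$ for some $\epsilon'>\epsilon$, and we apply Theorem~\ref{t:2}(2). \qed

\section{Refinements and Comments}\label{s:ref}

\subsection{Optimality of the Constants}

In this subsection $0<r<\ell<\pi/\sqrt\kappa$. With $\sigma=(\ell-r)/2$, define
\[
\mu_*=\begin{cases}\dfrac{\cs(\ell/2)}{\sn\sigma\,\cs(r/2)},&r\le\ell/2,\\[3mm] 2\ct(\ell/2),&r\ge\ell/2,\end{cases}
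\qquad U^\sharp(r)=(n-1)\Big(\ct\frac r2-\mu_*\Big).
\]
Since $2\sn\sigma\cs(r/2)=\sn(\ell/2)+\sn(\ell/2-r)$, the number $\mu_*$ is always the smaller of the two expressions. By \eqref{e:U2}, $U^\sharp=U$ on $(0,\ell/2]$. The function $U^\sharp$ is continuous and strictly decreasing.

\begin{theorem}\label{t:sharp}
For all $n\ge2$, $k\in\R$, $0<r<\ell<\pi/\sqrt\kappa$ and $\eta>0$, there is a complete $n$-manifold with sectional curvature at least $\kappa$ and $i(M)\ge\ell$, containing points $x,y$ with
\[
d(x,y)=r\qquad\text{and}\qquad m_+(x,y)<U^\sharp(r)+\eta .
\]
Consequently, within the class of manifolds satisfying \eqref{e:H}:
\begin{enumerate}
\item If $\rho$ is $C^1$, $\rho(0)=r\le\ell/2$ and $\rho'(0)\notin[L(r),U(r)]$, then on some manifold there is a pair at distance $r$ from which no co-adapted coupling has distance $\rho$, even for a short time.
\item If $k\le0$ and $r_*<r<\ell$, then on some manifold there is a pair at distance $r$ from which no co-adapted coupling keeps the distance at least $r$ almost surely.
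\end{enumerate}
\end{theorem}

In particular, for $\Ric\ge0$ the radius $i(M)/2$ cannot be replaced by a larger multiple of $i(M)$. The examples are model spaces with two very small bumps of large positive curvature, one next to $x$ and the other next to $y$. The idea of using small positively curved regions to focus geodesics without creating conjugate points goes back to Gulliver \cite{Gulliver}. The next lemma tells us how strong the bumps may be.

\begin{lemma}\label{l:green}
Let $\mathcal T\subset[0,\ell]$ consist of one point, or of two points at distance $r$. Then for all $w\in H_0^1(0,\ell)$,
\[
\mu_*\sum_{t\in\mathcal T}w(t)^2\le\mathcal E(w):=\int_0^\ell(w'^2-\kappa w^2)\,dt .
\]
\end{lemma}

\begin{proof}
Since $\ell<\pi/\sqrt\kappa$, the form $\mathcal E$ is equivalent to $\int w'^2$. Its reproducing kernel is $G(s,t)=\sn s\,\sn(\ell-t)/\sn\ell$ for $s\le t$. We must show that the largest eigenvalue of $(G(s,t))_{s,t\in\mathcal T}$ is at most $1/\mu_*$. We use the identity $\sn(a+b)\sn(a-b)=\sn^2a-\sn^2b$. For one point it gives
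\[
G(t,t)\le\frac{\sn^2(\ell/2)}{\sn\ell}=\frac1{2\ct(\ell/2)}\le\frac1{\mu_*}.
\]

Two points can be written as $\sigma+z$ and $\sigma+z+r$ with $|z|\le\sigma$. Put $S=\sn^2\sigma$, $Z=\sn^2z\le S$, $H=\sn^2(r/2)$ and $\bar S=\max\{S,H\}$. The largest eigenvalue, multiplied by $\sn\ell$, equals
\[
(S-Z)\cs r+\tfrac12\sn r\sn2\sigma+\sqrt{(S-Z)^2+Z(1-\kappa Z)\sn^2r}\,.
\]
The square root is at most $\bar S+Z\cs r$. Indeed, this number is non-negative, $0\le S-Z\le\bar S-Z$, and
\[
(\bar S+Z\cs r)^2-(\bar S-Z)^2-Z(1-\kappa Z)\sn^2r=4Z\cs^2(r/2)\,(\bar S-H)\ge0 .
\]
We obtain the upper bound $S\cs r+\frac12\sn r\sn2\sigma+\bar S$. If $r\le\ell/2$, then $\bar S=S$ and the bound equals $2\sn\sigma\cs(r/2)\sn(\ell/2)$. If $r\ge\ell/2$, then $\bar S=H$ and it equals $\sn^2(\ell/2)$. In both cases it is $\sn\ell/\mu_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Statements (1) and (2) follow from the first assertion and Lemma~\ref{l:nec}. For (1) we also use that the model space of curvature $\kappa$ satisfies \eqref{e:H} and has $m_-=(n-1)(\ct r-1/\sn r)=L(r)$. For (2) we use that $U^\sharp(r)<U^\sharp(r_*)=0$.

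Fix $0<\mu<\mu_*$. We construct complete metrics $g_\lambda$ such that, as $\lambda\to0$, the sectional curvature is at least $\kappa-o(1)$, the injectivity radius is at least $\ell$, and $m_+\to(n-1)(\ct(r/2)-\mu)$ at a pair at distance $r$. This suffices, because $U^\sharp$ is continuous in $\kappa$: we may run the construction with a slightly larger $\kappa$ and with $\mu$ close to the corresponding $\mu_*$. All $O$ and $o$ terms below are uniform in the points, planes and geodesics involved.

\smallskip
\emph{Step 1: the metric.} Let $g$ be the metric of the simply connected model space of curvature $\kappa$. Gradients, Hessians and norms refer to $g$. Put $\alpha=\mu\lambda/\pi$ and $\delta=\lambda^{1/4}$, and take points $p_1,p_2$ with $d_g(p_1,p_2)=r-4\delta$. The functions $q_j=4\sn^2(d_g(\cdot,p_j)/2)$ are smooth and satisfy
\[
\Hess q_j=(2-\kappa q_j)g,\qquad|\nabla q_j|^2=4q_j-\kappa q_j^2 .
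\]
Fix a smooth $\psi$ with $\psi=\log$ on $(0,1]$ and $\psi=0$ on $[2,\infty)$. Set
\[
F_j=\lambda^2+q_j,\qquad\phi_j=-\tfrac\alpha2\psi(F_j),\qquad\phi=\phi_1+\phi_2,\qquad g_\lambda=e^{2\phi}g .
\]
We call $\{q_j<\delta^2\}$ the $j$-th \emph{core}. It is a ball of radius $(1+o(1))\delta$. We have $\phi=O(\lambda|\log\lambda|)$, so $g_\lambda$ is complete. Also $|\nabla\phi_j|=O(\alpha F_j^{-1/2})$, so $|\nabla\phi|$ is $O(1)$ everywhere and $o(1)$ off the cores.

For a plane $\Pi$, let $\nabla^\perp$ denote the part of the gradient orthogonal to $\Pi$. The sectional curvature $K$ of $g_\lambda$ is given by
\[
e^{2\phi}K(\Pi)=\kappa-\tr_\Pi\Hess\phi-|\nabla^\perp\phi|^2 .
\]
Define
\[
\beta_j(\Pi)=\frac{\alpha\,(4\lambda^2+|\nabla^\perp q_j|^2)}{2F_j^2},\qquad\text{so that}\qquad0\le\beta_j\le\frac{2\alpha}{F_j}+O(\alpha).
\]
Where $F_j\le1$, direct computation gives
\[
-\tr_\Pi\Hess\phi_j=\beta_j-\frac{\alpha\kappa\,q_j(2\lambda^2+q_j)}{2F_j^2}=\beta_j+O(\alpha),\qquad2|\nabla^\perp\phi_j|^2\le\alpha\beta_j .
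\]
Where $F_j\ge1$, each of $\Hess\phi_j$, $\nabla\phi_j$ and $\beta_j$ is $O(\alpha)$. Hence
\begin{equation}\label{e:K}
K=\kappa+(1+o(1))(\beta_1+\beta_2)+o(1),
\end{equation}
and $\beta_j=o(1)$ off the $j$-th core. In particular $K\ge\kappa-o(1)$.

\smallskip
\emph{Step 2: crossing a core.} Let $c$ be a $g_\lambda$-geodesic, parametrized on $\R$ by $g$-arclength. Then $\nabla_{c'}c'$ is the part of $\nabla\phi$ normal to $c'$. Put $F(t)=F_j(c(t))$. In a small ball about $p_j$, of radius independent of $\lambda$,
\[
F''=2-\kappa q_j+\langle\nabla q_j,\nabla_{c'}c'\rangle=2-\kappa q_j+O(\alpha)\ge1 .
\]
In the core, $F''=2+o(1)$. Call a maximal time interval spent in a core a \emph{visit}. By convexity, a visit has length $O(\delta)$, and $c$ must leave the small ball between two visits to the same core. Such visits are therefore separated by a time bounded below independently of $\lambda$.

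On a visit, $F$ has an interior minimum $a^2\ge\lambda^2$, which we place at $t=0$. Then $F=a^2+(1+o(1))t^2$ and $F'=(2+o(1))t$. If $\Pi$ contains $c'$, then
\[
4\lambda^2+|\nabla^\perp q_j|^2\le4F-F'^2-\kappa q_j^2=4a^2+o(1)\,t^2-\kappa q_j^2 .
\]
It follows that
\begin{equation}\label{e:mass}
\int_{\text{visit}}\max_{\Pi\ni c'}\beta_j\,dt\le\frac\alpha2\int_\R\frac{4a^2+o(1)\,t^2}{(a^2+(1-o(1))t^2)^2}\,dt+O(\alpha\delta)=(1+o(1))\frac{\pi\alpha}a+o(1)\le\mu+o(1).
\end{equation}

The interval $[0,3\ell]$ meets a bounded number of visits, so $\int_0^{3\ell}|\nabla_{c'}c'|\,dt=o(1)$. Let $c_0$ be the $g$-geodesic with the initial data of $c$. The curve $s\mapsto\exp^g_{c(s)}((t-s)c'(s))$, $0\le s\le t$, joins $c_0(t)$ to $c(t)$ and has speed $|\sn(t-s)|\,|\nabla_{c'}c'|$. Thus
\begin{equation}\label{e:close}
d_g(c(t),c_0(t))\le o(1)\,t\qquad\text{for }0\le t\le3\ell .
\end{equation}

\smallskip
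\emph{Step 3: the injectivity radius.} By Klingenberg's lemma \cite[Chapter 13, Proposition 2.12]{DoC}, it is enough to exclude geodesic loops of length at most $2\ell$ and conjugate points on segments of length $\ell$. Lengths for $g$ and $g_\lambda$ differ by a factor $1+o(1)$. Since $2\ell<2\pi/\sqrt\kappa$, the ratio $d_g(c_0(0),c_0(t))/t$ is bounded away from $0$ for $0<t\le2\ell+o(1)$. So \eqref{e:close} excludes the loops.

Now parametrize a segment by $g_\lambda$-arclength on $[0,\ell]$. By \eqref{e:close} and $\ell<\pi/\sqrt\kappa$, its points at times $t,t'$ are at $g$-distance $|t-t'|+o(1)$. It therefore meets at most one visit to each core, and if it meets both cores it does so at times $r+o(1)$ apart. Choose $\mathcal T$ as in Lemma~\ref{l:green}, with one point within $o(1)$ of each visit that is met. Let $V\ne0$ be a normal field vanishing at both ends, and let $w$ be its $g_\lambda$-norm. Then $|w'|$ is at most the $g_\lambda$-norm of $V'$, and $|w(t)^2-w(t')^2|\le2\sqrt{\ell|t-t'|}\int w'^2$. By \eqref{e:K}, \eqref{e:mass} and Lemma~\ref{l:green},
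\[
\I(V,V)\ge\mathcal E(w)-\mu\sum_{t\in\mathcal T}w(t)^2-o(1)\int_0^\ell w'^2\,dt\ge\Big(1-\frac\mu{\mu_*}-o(1)\Big)\mathcal E(w)>0 .
\]
So there are no conjugate points, and the injectivity radius is at least $\ell$ for small $\lambda$.

\smallskip
\emph{Step 4: the pair.} The $g$-geodesic through $p_1$ and $p_2$ is also a $g_\lambda$-geodesic, since $\nabla\phi$ is tangent to it. Let $x,y$ be the ends of its segment of $g_\lambda$-length $r$ centered at the midpoint of $p_1$ and $p_2$. By Step 3 their distance is $r$. As $\phi=o(\delta)$, the segment crosses both cores completely, within $o(1)$ of its ends.

By rotational symmetry all planes tangent to the segment at a given point have the same curvature $K(t)$. The Jacobi equation is therefore the scalar equation $w''+Kw=0$. On the segment $\nabla^\perp q_j=0$, so $\beta_j=2\alpha\lambda^2/F_j^2$. Since $\delta/\lambda\to\infty$, its integral across the core tends to $\pi\alpha/\lambda=\mu$. By \eqref{e:K}, the matrix $(\tau_{ij})$ which sends $(w,w')(0)$ to $(w,w')(r)$ converges to
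\[
\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}
\begin{pmatrix}\cs r&\sn r\\-\kappa\sn r&\cs r\end{pmatrix}
\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}
=\begin{pmatrix}\cs r-\mu\sn r&\sn r\\ \ast&\cs r-\mu\sn r\end{pmatrix}.
\]
In a parallel normal frame, $A$, $B$ and $\Lambda$ are the scalars $\tau_{11}/\tau_{12}$, $\tau_{22}/\tau_{12}$ and $1/\tau_{12}$. Hence
\[
m_+(x,y)=(n-1)\frac{\tau_{11}+\tau_{22}+2}{2\tau_{12}}\longrightarrow(n-1)\Big(\ct\frac r2-\mu\Big).\qedhere
\]
\end{proof}

On surfaces these examples are extremal beyond $\ell/2$ as well.

\begin{proposition}\label{p:surf}
If $n=2$ and \eqref{e:H} holds, then $m_+(x,y)\ge U^\sharp(r)$ whenever $0<r=d(x,y)<\ell$. Thus Theorems~\ref{t:1} and~\ref{t:2} hold with $U^\sharp$ in place of $U$. For $k>0$, the optimal radius for fixed-distance couplings is the root of $2\tn(r/2)=\tn(\ell/2)$.
\end{proposition}

\begin{proof}
In view of Proposition~\ref{p:comp}, it suffices to show that $m_+\ge\ct(r/2)-2\ct(\ell/2)$. Let $a(t)$ be the index of the scalar Jacobi field on $[0,t]$ with end values $1$ and $0$. Prolonging this field to $[t-\ell,t]$ and using \eqref{e:w} gives $a(t)\ge-\ct(\ell-t)$. Moreover $a=w_1/w_2$, where $w_1,w_2$ are the Jacobi fields with initial data $(1,0)$ and $(0,1)$. By \eqref{e:bishop}, $a'=-1/w_2^2\le-1/\sn^2=\ct'$. Comparing with the value at $\ell/2$, we find that $a\ge\Phi$, where
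\[
\Phi(t)=\ct t-2\ct(\ell/2)\ \text{ for }t\le\ell/2,\qquad\Phi(t)=-\ct(\ell-t)\ \text{ for }t\ge\ell/2 .
\]
The same bound holds along the reversed geodesic. Now $2m_+$ is the index of the Jacobi field with end values $1$ and $-1$. This field vanishes at some $t_0\in(0,r)$, so $2m_+\ge\Phi(t_0)+\Phi(r-t_0)$. Since $\Phi'(t)=-1/\sn^2(\min\{t,\ell-t\})$, the function $\Phi(t)+\Phi(r-t)$ is non-increasing on $(0,r/2]$. By symmetry $m_+\ge\Phi(r/2)$, as required. The last assertion follows from Theorem~\ref{t:sharp} and Lemma~\ref{l:nec}(2).
\end{proof}

\subsection{A Manifold with No Shy Coupling}

\begin{theorem}\label{t:cusp}
For each $n\ge2$ there is a complete metric on $\R^n$, with sectional curvature bounded below (and bounded if $n=2$), such that every co-adapted coupling, from any starting points, satisfies $\liminf_{t\to\infty}d(X_t,Y_t)=0$ almost surely.
\end{theorem}

The use of Girsanov's theorem to rule out shyness is borrowed from \cite{BBK}.

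\begin{proof}
Take the metric $ds^2+\omega(s)^2g_{S^{n-1}}$, where $\omega$ is smooth and positive on $(0,\infty)$, $\omega(s)=s$ near $0$, and
\[
\omega(s)=\exp\Big(\frac{4\sqrt s-2s}{n-1}\Big)\quad\text{for }s\ge1 .
\]
The sectional curvatures lie between $-\omega''/\omega$ and $(1-\omega'^2)/\omega^2$, and only the first occurs if $n=2$. This gives the curvature bounds. The radial parts $R,S$ of $X,Y$ satisfy
\[
dR=dW^1+b(R)\,dt,\qquad dS=dW^2+b(S)\,dt,\qquad d\langle W^1,W^2\rangle=c_t\,dt,
\]
where $W^1,W^2$ are real Brownian motions, $|c_t|\le1$, and $b(s)=s^{-1/2}-1$ for $s\ge1$.

The volume is finite. Fix a closed ball $\mathcal B$ about the origin carrying more than half of it. By the ergodic theorem each motion spends asymptotically more than half of its time in $\mathcal B$, so almost surely the pair is in $\mathcal B\times\mathcal B$ at arbitrarily large times.

Fix $\epsilon>0$, and choose $N\ge1$ with $\pi\omega\le\epsilon$ on $[N,\infty)$. If $R,S\ge N$ and $|R-S|\le\epsilon$, then $d(X,Y)\le2\epsilon$. We show that from $\mathcal B\times\mathcal B$ this happens within a fixed time with a probability bounded below, uniformly in the coupling and in the (possibly random) starting point. A co-adapted coupling remains co-adapted after a shift by a stopping time and conditioning on an event in its past. The conditional Borel--Cantelli lemma then gives $\liminf d(X_t,Y_t)\le2\epsilon$, which proves the theorem.

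\smallskip
\emph{Step 1: both motions enter the thin part.} The radial diffusion is stochastically monotone in its starting point. So from any point it is at least $N+1$ one unit of time later with probability at least some $p_0>0$. Since $b\ge-1$ on $[1,\infty)$, there is $H$ such that from $[H,\infty)$ this probability is at least $1-p_0/2$. Conditioning at time $1$,
\[
\p(R_2\ge N+1,\ S_2\ge N+1)\ge\tfrac12p_0\,\p(R_1\ge H)\ge2p_1
\]
for a constant $p_1>0$. For $N'$ large, $\p(\max\{R_2,S_2\}>N')\le p_1$ for all starting points in $\mathcal B\times\mathcal B$. Hence $R_2,S_2\in[N+1,N']$ with probability at least $p_1$.

\smallskip
\emph{Step 2: the radial gap closes.} Restart the clock and assume, by symmetry, that $N+1\le S_0\le R_0\le N'$. Let $\tau$ be the first time that $S\le N$ or $R-S\le\epsilon$. Put $a(s)=1/s-b(s)$, which lies in $(0,1]$ for $s\ge1$. For a time $T$ chosen below, let
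\[
\frac{d\Q}{d\p}=\exp\Big(\int_0^{\tau\wedge T}a(S)\,dW^2-\frac12\int_0^{\tau\wedge T}a(S)^2\,dt\Big).
\]
Under $\Q$, the process $S$ agrees up to $\tau\wedge T$ with a three-dimensional Bessel process $\widetilde S$. The latter avoids $N$ forever with probability $1-N/S_0\ge p_2:=1/(N+1)$. Before $\tau\wedge T$, the $\Q$-drift of $R-S$ is
\[
b(R)-b(S)+(c_t-1)a(S)\le-\Psi(S),\qquad\Psi(s):=s^{-1/2}-(s+\epsilon)^{-1/2}.
\]
Since $R-S\ge0$ up to $\tau$, we get $\E_\Q\int_0^{\tau\wedge T}\Psi(S)\,dt\le N'$.

Put $A_T=\int_0^T\Psi(\widetilde S)\,dt$. Markov's inequality gives $\Q(\tau>T,\ A_T\ge4N'/p_2)\le p_2/4$. The function $\Psi$ is decreasing and of order $s^{-3/2}$ at infinity, and $\max_{[0,T]}\widetilde S$ is of order $\sqrt T$ in probability. Therefore $A_T\ge T\,\Psi(\max_{[0,T]}\widetilde S)\to\infty$ in probability, uniformly for $S_0\le N'$. So we can fix $T$, independently of the coupling, with $\Q(A_T<4N'/p_2)\le p_2/4$.

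Then $\Q(\tau>T)\le p_2/2$, and the event $E=\{\tau\le T,\ S_\tau>N\}$ has $\Q(E)\ge p_2/2$. On $E$ we have $d(X_\tau,Y_\tau)\le2\epsilon$. Finally $\E_\p[(d\Q/d\p)^2]\le e^T$, so the Cauchy--Schwarz inequality gives $\p(E)\ge e^{-T}p_2^2/4$.
\end{proof}

\subsection{Further Comments}

In Proposition~\ref{p:comp} the prolonged geodesic only needs a non-negative index form. So in Theorems~\ref{t:1} and~\ref{t:2} one may take for $\ell$ a lower bound on the conjugate radius, provided that $\epsilon$, $\epsilon'$ and $\rho$ stay below $i(M)$.

On a rank one symmetric space, let $\kappa_1,\dots,\kappa_{n-1}$ be the eigenvalues of the Jacobi operator. With subscripts indicating the curvature,
\[
m_-=-\sum_j\kappa_j\tn_{\kappa_j}(r/2),\qquad m_+=\sum_j\ct_{\kappa_j}(r/2).
\]
These depend on $r$ alone. By \eqref{e:ito} and Proposition~\ref{p:presc}, condition \eqref{e:crit} then characterizes the locally absolutely continuous distance functions with values in $(0,i(M))$. In constant curvature this is the interval of \cite{PP2}. The interval stated in \cite{CJK} is built from the shape operator of geodesic spheres in place of $\Lambda$. It differs from this one already on the round sphere, and we make no use of it.

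Two questions are not settled here. For $n\ge3$ we do not know the best lower bound for $m_+$ when $r>\ell/2$; it lies between $U$ and $U^\sharp$. For this reason we do not claim that $r_*$ is optimal when $k>0$. Nor do we know whether non-explosion and $i(M)>0$, with no Ricci bound, are enough for some shy coupling to exist. Theorem~\ref{t:1}(1) itself cannot hold with $\epsilon$ depending only on $n$ and $\ell$, by Theorem~\ref{t:sharp}(2) and the fact that $r_*\to0$ as $k\to-\infty$.

\section{Applications}\label{s:app}

\subsection{The Brownian Lion and the Man}

The first equation in \eqref{e:sde} does not involve $Y$. Any given Brownian motion $X$ solves it with
\[
dW=P_X^*\,d^\nabla X+(\Id-P_X^*P_X)\,dW',
\]
where $W'$ is an independent Brownian motion in $\R^N$. Our couplings are therefore strategies in the game: a player needs only the past of his opponent and some private randomness.

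Under \eqref{e:H} the Man is safe from every starting position other than the Lion's own. If $\epsilon<r_*$, the strategy of Theorem~\ref{t:1}(1) has $r_t'\ge U(r_t)$ while $r_t\le\epsilon$. However close he starts, he is at distance at least $\epsilon$ from the time $\int_0^\epsilon dr/U(r)$ onwards. If $k>0$ and $d(x_0,y_0)\le i(M)/2$, Theorem~\ref{t:2}(1) with $f=L$ lets the Lion close in at exactly the best deterministic rate available on the model sphere,
\[
\sin\big(\sqrt\kappa\,r_t/2\big)=e^{-kt/2}\sin\big(\sqrt\kappa\,r_0/2\big).
\]
On the manifolds of Theorem~\ref{t:cusp} the Lion comes arbitrarily close whatever the Man does.

\subsection{Lower Bounds on Ricci Curvature}

The characterization of $\Ric\ge k$ by exact contraction in \cite[Section 5]{PP1} is local in space and time. For $k\ge0$ and positive injectivity radius it now holds for all times and on an explicit scale.

\begin{corollary}
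Let $M$ be complete with $i(M)>0$, and let $k\ge0$. The following are equivalent.
\begin{enumerate}
\item $\Ric\ge k$.
\item From every pair with $0<d(x,y)\le i(M)/2$ there is a Markovian coupling such that $d(X_t,Y_t)=e^{-kt/2}d(x,y)$ for all $t\ge0$.
\end{enumerate}
For $k=0$ the equivalence fails, in every dimension, if $1/2$ is replaced by a larger constant.
\end{corollary}

\begin{proof}
Theorem~\ref{t:1}(2) shows that (1) implies (2). Conversely, (2) and Lemma~\ref{l:nec}(1) give $m_-(x,\exp_xru)\le-kr/2$ for every unit vector $u$ and all small $r$. Let $R_u=R(\cdot,u)u$ on $u^\perp$. In a parallel normal frame, the Taylor expansion of Jacobi fields (also recorded in \cite{Vey}) gives
\[
A=\frac1r\Id-\frac r3R_u+O(r^2),\qquad B=\frac1r\Id-\frac r3R_u+O(r^2),\qquad\Lambda=\frac1r\Id+\frac r6R_u+O(r^2).
\]
Hence $m_-=-\frac r2\Ric(u,u)+O(r^2)$, and $\Ric(u,u)\ge k$. The last statement follows from Theorem~\ref{t:sharp}(2).
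\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
M.~T. Anderson and J.~Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below}, J. Differential Geom. \textbf{35} (1992), 265--281.

\bibitem{BBC}
I.~Benjamini, K.~Burdzy, and Z.-Q. Chen, \emph{Shy couplings}, Probab. Theory Related Fields \textbf{137} (2007), 345--377.

\bibitem{BBK}
M.~Bramson, K.~Burdzy, and W.~S. Kendall, \emph{Shy couplings, CAT(0) spaces, and the Lion and Man}, Ann. Probab. \textbf{41} (2013), 744--784.

\bibitem{Brocks}
R.~Brocks, \emph{Comparison theory of distance spheres along geodesics}, Doc. Math. \textbf{25} (2020).

\bibitem{DoC}
M.~P. do~Carmo, \emph{Riemannian geometry}, Birkh\"auser, Boston, 1992.

\bibitem{Chavel}
I.~Chavel, \emph{Riemannian geometry: a modern introduction}, second ed., Cambridge University Press, Cambridge, 2006.

\bibitem{CJK}
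G.~Cho, H.~C. Jang, and T.~Kim, \emph{Deterministic-distance couplings of Brownian motions on radially isoparametric manifolds}, arXiv:2511.04431 (2025).

\bibitem{Cranston}
M.~Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. \textbf{99} (1991), 110--124.

\bibitem{Gulliver}
R.~Gulliver, \emph{On the variety of manifolds without conjugate points}, Trans. Amer. Math. Soc. \textbf{210} (1975), 185--201.

\bibitem{Hsu}
E.~P. Hsu, \emph{Stochastic analysis on manifolds}, Graduate Studies in Mathematics, vol.~38, American Mathematical Society, Providence, RI, 2002.

\bibitem{Kendall5}
W.~S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem{Kendall}
W.~S. Kendall, \emph{Brownian couplings, convexity, and shy-ness}, Electron. Commun. Probab. \textbf{14} (2009), 66--80.

\bibitem{Littlewood}
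J.~E. Littlewood, \emph{Littlewood's miscellany}, Cambridge University Press, Cambridge, 1986.

\bibitem{PP1}
M.~N. Pascu and I.~Popescu, \emph{Shy and fixed-distance couplings of Brownian motions on manifolds}, Stochastic Process. Appl. \textbf{126} (2016); arXiv:1210.7217.

\bibitem{PP2}
M.~N. Pascu and I.~Popescu, \emph{Couplings of Brownian motions of deterministic distance in model spaces of constant curvature}, J. Theoret. Probab. \textbf{31} (2018); arXiv:1507.05202.

\bibitem{ReSt}
M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. \textbf{58} (2005), 923--940.

\bibitem{SV}
D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, Berlin, 1979.

\bibitem{Vey}
L.~Veysseire, \emph{Improved spectral gap bounds on positively curved manifolds}, arXiv:1105.6080 (2011).

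\end{thebibliography}
\end{document}
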